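\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\scB}{\mathscr B}
\newcommand{\scE}{\mathscr E}
\newcommand{\scO}{\mathscr O}
\newcommand{\Db}{\mathscr Db}
\newcommand{\bp}{\bar\partial}
\newcommand{\bvt}{\bar\vartheta}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title{\bf\Large Embedding of distributions into hyperfunctions\\
via a single differential form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
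\maketitle

\noindent{\bf Abstract}

Honda, Izawa and Suwa found an explicit relative Dolbeault cocycle that
represents the hyperfunction image of an arbitrary Schwartz distribution on an
open set in $\R^n$. We give a short proof of their theorem. The cocycle is
determined by one differential form, and near each real point this form differs
from an ordinary convolution by a smooth form. This identifies its class for
all the cut-off functions and all the representatives of the delta density
allowed in the theorem. No cohomology with parameters is needed.

\bigskip
\noindent{\it Mathematics Subject Classification} (2020)\,: Primary 32A45,
46F15; Secondary 32A26, 32C36.

\medskip
\noindent{\it Keywords and phrases}\,: hyperfunction, distribution, relative
Dolbeault cohomology, analytic functional, Bochner-Martinelli form.

\section{Introduction}

M.~Sato \cite{Sa} defined hyperfunctions as local cohomology classes of the
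sheaf of holomorphic functions, and A.~Martineau \cite{M} identified those with
compact support with analytic functionals. A distribution $u$ is then turned
into a hyperfunction by localization. At a point $x_0$ one takes the germ of the
analytic functional $\chi u$, where $\chi$ is a test function equal to $1$ near
$x_0$ (see \cite{Sc}, \cite[Chapter IX]{Ho} and \cite[Section 4.1]{HR}). This
determines the image of $u$, but does not supply a global representative of it.

N.~Honda, T.~Izawa and T.~Suwa \cite{HIS} express hyperfunctions by pairs of
$C^\infty$ forms, using the relative Dolbeault cohomology of \cite{Su}. In this
language they obtain a global representative of the image of $u$
\cite[Theorem 8.1]{HIS}. For the proof they introduce the sheaf of holomorphic
forms with $C^\infty$ parameters and resolve it by means of tensor products of
nuclear Fr\'echet spaces. They compare its local cohomology with that of an
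extension by zero, and deduce locality and compatibility with restrictions by
shrinking the supports of representatives. T.~Nishida \cite{N1}, \cite{N2} has
since studied which cocycles correspond to smooth functions and to
distributions under this embedding.

Our aim is to prove the theorem, with the same hypotheses and with the
properties of the embedding established in \cite{HIS}, without these
constructions. Two observations suffice\,:
\begin{enumerate}
\item[(1)] A cocycle is determined by its second component, a $(0,n-1)$-form
defined off $\R^n$. Its class vanishes wherever this form extends smoothly
across $\R^n$.
\item[(2)] The kernel in the formula is singular only on the diagonal. Thus
replacing the cut-off function of the formula by the test function $\chi$
changes the second component only by a form that is smooth near $x_0$.
\end{enumerate}
Together they give a formula for the germs of the class in which the cut-off
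function no longer appears. Independence of the cut-off, locality and
compatibility with restrictions are all read off from it.

The representative itself is due to \cite{HIS}, and the tools are classical.
Observation (1) is the $C^\infty$ analogue of Sato's definition in one variable,
and (2) is the usual argument for the pseudolocality of convolution (cf.
\cite[Section 4.2]{Ho}). For the Bochner-Martinelli form as a Dolbeault
representative of the Cauchy kernel see F.~R.~Harvey \cite{Ha}. The interchange
of integrations in Lemma \ref{lem:pair} and the use of Gaussians for
injectivity are standard, and both occur in \cite{HIS}. What we contribute is
the reduction of the theorem to (1) and (2).

Section \ref{sec:hyp} fixes the notation and states the three foundational
results we quote. They also underlie \cite{HIS}, and none of them involves
distributions. The theorem is stated and proved in Section \ref{sec:emb}.

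\section{Hyperfunctions via relative Dolbeault cohomology}\label{sec:hyp}

Throughout, $n\ge1$, $M=\R^n$ and $X=\C^n$, with coordinates
$z=x+\sqrt{-1}\,y$. We write $dz=dz_1\wedge\dots\wedge dz_n$. As in \cite{HIS},
we orient $M$ by $(x_1,\dots,x_n)$, its normal bundle by $(y_1,\dots,y_n)$ and
$X$ by $(y_1,\dots,y_n,x_1,\dots,x_n)$. This trivializes the orientation
sheaves, which are omitted from the notation.

\subsection{Relative Dolbeault cohomology}

Let $\scE^{(p,q)}$ and $\scO^{(p)}$ be the sheaves of $C^\infty$ $(p,q)$-forms
and of holomorphic $p$-forms on $X$. For an open set $W\subset X$ and a
relatively closed subset $S$ of $W\cap M$, we denote by
$H^{p,q}_{\bvt}(W,W\ssm S)$ the cohomology of the complex
\[
\scE^{(p,q)}(W)\oplus\scE^{(p,q-1)}(W\ssm S),\qquad
\bvt(\xi_1,\xi_{01})=(\bp\xi_1,\,\xi_1-\bp\xi_{01}).
\]
Up to a shift, this is the cone of the restriction from $W$ to $W\ssm S$ on the
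sections of a fine resolution of $\scO^{(p)}$. Hence there is a canonical
isomorphism with local cohomology, compatible with restrictions (the relative
Dolbeault theorem \cite{Su})\,:
\[
H^{p,q}_{\bvt}(W,W\ssm S)\simeq H^q_S(W;\scO^{(p)}).
\]

\begin{definition}
A $C^\infty$ $(0,n-1)$-form $F$ on $W\ssm S$ is {\em admissible} if $\bp F$
extends to a $C^\infty$ form $F_1$ on $W$.
\end{definition}

The extension is unique, since $W\ssm S$ is dense in $W$. The cocycles of type
$(0,n)$ are exactly the pairs $(F_1,F)$ with $F$ admissible, and we write $[F]$
for the class of such a pair. If $F$ itself extends smoothly to $W$, then
\begin{equation}\label{eq:smooth}
(F_1,F)=\bvt(F,0),\qquad\text{so that}\quad [F]=0.
\end{equation}

\subsection{Hyperfunctions and duality}

The space of hyperfunctions on an open set $U\subset M$ is
\[
\scB(U)=H^{0,n}_{\bvt}(W,W\ssm U),
\]
where $W$ is an open set in $X$ with $W\cap M=U$. By excision the choice of $W$
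is immaterial. We quote (cf. \cite{Sa}, \cite{KKK})\,:

\begin{theorem}[Sato]\label{th:sato}
The spaces $\scB(U)$ form a sheaf $\scB$ on $M$. For a compact set $K\subset U$,
restriction identifies $H^{0,n}_{\bvt}(W,W\ssm K)$ with the space $\scB_K(U)$
of hyperfunctions supported in $K$.
\end{theorem}

\paragraph{Pairing\,:}
Let $F$ be admissible on $W\ssm K$ and let $h$ be holomorphic near $K$. Take a
compact $2n$-dimensional manifold $R$ with $C^\infty$ boundary that contains
$K$ in its interior and lies in $W$ and in the domain of $h$. We set
\begin{equation}\label{eq:pairing}
\langle[F],h\rangle=\int_RF_1\wedge h\,dz-\int_{\partial R}F\wedge h\,dz.
\end{equation}
By Stokes' formula this depends neither on $R$ nor on the representative. It is
also unchanged if $K$ is enlarged within the domain of $h$. Of Martineau's
duality we need only the following half (\cite{M}; see \cite[Section 8]{Su} for
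this form of the pairing)\,:

\begin{theorem}[Martineau]\label{th:mart}
If $f\in\scB_K(U)$ and $\langle f,h\rangle=0$ for every $h$ holomorphic near
$K$, then $f=0$.
\end{theorem}

\paragraph{Delta density\,:}
A {\em representative of the delta density} is a cocycle
$\tau=(\tau_1,\tau_{01})$ of type $(n,n)$ on $(X,X\ssm\{0\})$ such that
$\int_Rh\tau_1-\int_{\partial R}h\tau_{01}=h(0)$ for all $h$ and $R$ as above
with $K=\{0\}$. We write
\[
\tau_1=k_1\wedge dz,\qquad \tau_{01}=k\wedge dz.
\]
Thus $k_1$ is $C^\infty$ on $X$ and $\bp k=k_1$ on $X\ssm\{0\}$. By
translation, for $h$ holomorphic near $R$ and $t\in M\cap\Int R$,
\begin{equation}\label{eq:delta}
\int_Rk_1(z-t)\wedge h(z)\,dz-\int_{\partial R}k(z-t)\wedge h(z)\,dz=h(t).
\end{equation}

\begin{example}
By the Bochner-Martinelli formula, with our orientation of $X$, we may take
$k_1=0$ and
\[
k=\frac{(-1)^{n-1}(n-1)!}{(2\pi\sqrt{-1})^n\,|z|^{2n}}
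\sum_{j=1}^n(-1)^{j-1}\bar z_j\,
d\bar z_1\wedge\dots\wedge\widehat{d\bar z_j}\wedge\dots\wedge d\bar z_n.
\]
\end{example}

\subsection{Hyperfunction image of a distribution}

Let $\Db$ be the sheaf of distributions on $M$. Note that a sheaf morphism does
not enlarge supports.

\begin{definition}\label{def:can}
A sheaf morphism $\iota:\Db\to\scB$ is {\em canonical} if
\begin{equation}\label{eq:can}
\langle\iota(v),h\rangle=\langle v,h\rangle
\end{equation}
for every distribution $v$ with compact support and every $h$ holomorphic near
$\Supp v$. We then call $\iota(u)$ the {\em hyperfunction image} of $u$.
\end{definition}

There is at most one canonical morphism, over $M$ or over any open subset of
$M$. Indeed, Theorem \ref{th:mart} determines it on distributions with compact
support, and every germ of $\Db$ is the germ of such a distribution. The
definition thus expresses the classical prescription recalled in the
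introduction. We do not assume existence, which is part of the theorem below.

\section{Embedding of distributions}\label{sec:emb}

Let $U$ be an open set in $M$. We set $V=U\times\sqrt{-1}\,\R^n$ and
$d(t)=\dist(t,M\ssm U)$, with $d\equiv+\infty$ if $U=M$. A {\em cut-off
function} is a $C^\infty$ function $\theta(z,t)$ on $X\times U$ such that
\begin{enumerate}
\item[(C$_1$)] $\theta=1$ in a neighborhood of $\{0\}\times U$,
\item[(C$_2$)] $|z|<\frac13\min\{1,d(t)\}$ for $(z,t)\in\Supp\theta$.
\end{enumerate}
Such functions exist by the smooth Urysohn lemma. For $u\in\Db(U)$ and a form
$\varphi=\sum_J\varphi^J(z,t)\,d\bar z_J\wedge dz$, we use the notation of
\cite{HIS}\,:
\[
\int_U\varphi(z-t,t)\,u(t)\,dt=
\sum_J\langle u(t),\varphi^J(z-t,t)\rangle\,d\bar z_J.
\]

\begin{theorem}\label{th:main}
{\bf 1.} The canonical morphism $\iota$ exists. For every $u\in\Db(U)$, every
cut-off function $\theta$ and every representative $\tau$ of the delta density,
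the pair
\begin{equation}\label{eq:main}
\Big(\int_U(\theta\tau_1+\bp_z\theta\wedge\tau_{01})(z-t,t)\,u(t)\,dt,\ \
\int_U(\theta\tau_{01})(z-t,t)\,u(t)\,dt\Big)
\end{equation}
is a well-defined cocycle in $\scE^{(0,n)}(V)\oplus\scE^{(0,n-1)}(V\ssm U)$ and
represents $\iota(u)$.

\smallskip\noindent
{\bf 2.} The morphism $\iota$ is injective and commutes with real analytic
changes of coordinates.
\end{theorem}

We use the usual rules for distributions acting on functions with parameters
\cite[Theorems 2.1.3 and 5.1.1]{Ho}. Namely, let $a(z,t)$ be a form in $z$ whose
coefficients are $C^\infty$ in $(z,t)$. Suppose that $u$ has compact support,
or that, locally in $z$, the form $a$ vanishes for $t$ outside a compact subset
of $U$. Then $\langle u(t),a(z,t)\rangle$ is $C^\infty$, and the action of $u$
commutes with differentiation in $z$ and with integration in $z$ over a compact
manifold, with or without boundary.

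For a distribution $v$ with compact support, these rules show that
\[
(k*v)(z)=\langle v(t),k(z-t)\rangle
\]
is $C^\infty$ on $X\ssm\Supp v$ and that $\bp(k*v)=k_1*v$ there. Since $k_1*v$
is $C^\infty$ on $X$, the form $k*v$ is admissible. It defines a hyperfunction
$[k*v]$ supported in $\Supp v$.

\begin{lemma}\label{lem:pair}
We have $\langle[k*v],h\rangle=\langle v,h\rangle$ for every $h$ holomorphic
near $\Supp v$.
\end{lemma}

\begin{proof}
Choose $R$ as in \eqref{eq:pairing} for $K=\Supp v$. The two integrands in
\eqref{eq:delta} are $C^\infty$ in $(z,t)$ for $t\in M\cap\Int R$ and $z$ in $R$
and $\partial R$, respectively. Apply $v$ to \eqref{eq:delta} and move it under
the integral signs.
\end{proof}

The second component of \eqref{eq:main} is
\[
F_u(z)=\langle u(t),\,\theta(z-t,t)\,k(z-t)\rangle,\qquad z\in V\ssm U.
\]

\begin{lemma}\label{lem:germ}
The pair \eqref{eq:main} is a well-defined cocycle. If $\chi\in C^\infty_c(U)$
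equals $1$ near a point $x_0\in U$, then we have the equality of germs
\begin{equation}\label{eq:germ}
[F_u]_{x_0}=[k*(\chi u)]_{x_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ range over a compact subset of $V$. If $(z-t,t)\in\Supp\theta$, then
(C$_2$) gives $|x-t|<\frac13$ and $d(x)\le d(t)+|x-t|\le\frac43d(t)$. Hence $t$
stays in a compact subset of $U$. By (C$_1$), the form
$\theta k_1+\bp_z\theta\wedge k$ is $C^\infty$ on all of $X\times U$, and for
$z\ne0$ it equals $\bp_z(\theta k)$. Therefore the components of
\eqref{eq:main} are $C^\infty$ on $V$ and on $V\ssm U$, respectively, and on
$V\ssm U$ the first is $\bp$ of the second.

Now, on $V\ssm U$,
\[
F_u(z)-(k*(\chi u))(z)=
\big\langle u(t),\,\big(\theta(z-t,t)-\chi(t)\big)\,k(z-t)\big\rangle.
\]
Take an open ball $B\subset V$ around $x_0$ so small that
$\theta(z-t,t)=\chi(t)=1$ on $B\times(B\cap M)$. This open set contains all the
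points of $B\times U$ at which $z=t$. So the form to which $u$ is applied
extends by zero to a $C^\infty$ form on $B\times U$. Thus $F_u-k*(\chi u)$
extends smoothly to $B$, and \eqref{eq:germ} follows from \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}.\,1]
Fix $\tau$, choose a cut-off function for each $U$, and set
$\iota_U(u)=[F_u]$. The right hand side of \eqref{eq:germ} does not involve the
cut-off function. If $x_0\in U'\subset U$, we may take $\chi$ with support in
$U'$, and then \eqref{eq:germ} shows that $\iota_U(u)$ and $\iota_{U'}(u|_{U'})$
have the same germ at $x_0$. Hence the linear maps $\iota_U$ form a sheaf
morphism $\iota$, independent of the cut-off functions.

If $v$ has compact support, take $\chi=1$ near $\{x_0\}\cup\Supp v$ in
\eqref{eq:germ}. As $x_0$ is arbitrary, we get $\iota(v)=[k*v]$. By Lemma
\ref{lem:pair}, $\iota$ is canonical. By uniqueness it is the same for
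every~$\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}.\,2]
Suppose that $\iota(u)_{x_0}=0$ and set $v=\chi u$, with $\chi$ as above. Then
$\iota(v)$ is supported in a non-empty compact set $K\subset M$ with
$4r=\dist(x_0,K)>0$. Represent $\iota(v)$ by an admissible form on $X\ssm K$
(Theorem \ref{th:sato}) and take $R$ within distance $r$ of $K$. By
\eqref{eq:can} and \eqref{eq:pairing}, there is a constant $C$ such that
\[
|\langle v,h\rangle|\le C\sup_R|h|\qquad\text{for all entire functions } h.
\]
Let $g_\ve(z)=(\pi\ve)^{-n/2}\exp(-(z_1^2+\dots+z_n^2)/\ve)$, and let $a\in M$
with $|a-x_0|<r$. For $z\in R$ we have $|y|\le r$ and $|x-a|\ge2r$. Taking
$h(z)=g_\ve(a-z)$, we obtain
\[
|(v*g_\ve)(a)|\le C(\pi\ve)^{-n/2}e^{-3r^2/\ve}\longrightarrow0
\qquad(\ve\to+0),
\]
uniformly in $a$. Since $v*g_\ve\to v$ as distributions, $v$ vanishes near
$x_0$, and so does $u$. Thus $\iota$ is injective.

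Next let $\phi:U'\to U$ be a real analytic diffeomorphism, extended to a
biholomorphism of complex neighborhoods. We may assume $U'$ connected, so that
the Jacobian $J$ of $\phi$ has a constant sign $s$ on $U'$. The pull-back of
hyperfunctions is $\phi^*[F]=s[\phi^*F]$, where the sign comes from the
relative orientation. A biholomorphism preserves the orientation of $X$, so
changing variables in \eqref{eq:pairing} gives
\[
\langle\phi^*f,\,sJ\cdot(h\circ\phi)\rangle=\langle f,h\rangle
\]
for hyperfunctions $f$ with compact support. For distributions the same identity
holds by the definition of the pull-back. Hence
$(\phi^*)^{-1}\circ\iota\circ\phi^*$ is canonical over $U$ and equals $\iota$.
\end{proof}

\begin{remark}
{\bf 1.} In \cite{HIS} the morphism $\Db\to\scB$ is defined by the class of
\eqref{eq:main}. It is then shown to be well-defined, local, compatible with
restrictions and with the pairing, independent of coordinates, and injective.
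All these assertions are contained in Theorem \ref{th:main}.

\smallskip\noindent
{\bf 2.} Theorem \ref{th:mart} was used only for the uniqueness of the canonical
morphism, and thereby for the independence of $\tau$ and of coordinates. The
construction of the sheaf morphism, the identity \eqref{eq:can} and injectivity
do not depend on it.

\smallskip\noindent
{\bf 3.} Condition (C$_2$) served only to keep $t$ in a compact subset of $U$.
The theorem therefore holds for every $C^\infty$ function $\theta$ with (C$_1$)
such that the support of $\theta(z-t,t)$ in $V\times U$ is proper over $V$.
\end{remark}

\end{document}
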